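\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pb}{\overline{\mathbb{P}}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\title[Shape theorem for the contact process with aging]{A short proof of the shape theorem for the contact process with aging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B43}
\keywords{contact process with aging, shape theorem, block construction, Lipschitz percolation}

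\begin{document}

\begin{abstract}
In this article, we give a short and self-contained proof of Deshayes' shape theorem for the contact process with aging, in every dimension and under the sole assumption that survival has positive probability. The proof rests on a single growth estimate, obtained by counting paths. It uses no result on oriented percolation and no subadditive ergodic theorem. It covers the classical contact process and Krone's two-stage contact process.
\end{abstract}

\maketitle

\section{Introduction}

In Harris' \emph{contact process}~\cite{Har74}, the living sites of $\Z^d$ die at rate $1$ and give birth onto each neighbor at rate $\lambda$. In the \emph{two-stage contact process} of Krone~\cite{Kro99}, a newborn particle must mature before it reproduces. Deshayes~\cite{Des14} went further with the \emph{contact process with aging}, in which each particle carries an integer age that determines its birth rate. The main result of~\cite{Des14} is a shape theorem: conditionally on survival, the set of sites reached by time $t$, divided by $t$, converges almost surely to the unit ball of a norm. Our purpose is to give a simpler proof of this theorem.

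The proof in~\cite{Des14} has two parts. The first adapts the construction of Bezuidenhout and Grimmett~\cite{BG90} to couple the process with a dependent oriented percolation, and then transfers to the process several percolation estimates from~\cite{GM14}. The second follows Garet and Marchand~\cite{GM12}. The hitting time $t(x)$ is replaced by an \emph{essential hitting time} $\sigma(x)$, which is shown to be almost subadditive and close to $t(x)$, and the theorem of Kesten and Hammersley~\cite{Kes73,Ham74} is applied to $\sigma$. Deshayes and Siest~\cite{DS} extended this second part to a class of additive models, taking the growth estimates as hypotheses. Reitmeier and Seiler~\cite{RS} follow a similar two-part scheme in a dynamical random environment.

Our proof has three steps.
\begin{itemize}
\item We build a block event that carries a fully occupied cube to a prescribed region at a \emph{deterministic} time (Section~\ref{Sblock}). Successive blocks then occupy disjoint time intervals, which makes their conditional independence immediate. We never count particles on the lateral faces of a space-time box.
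\item We place these blocks along the space-time segment that leads to the target, whatever its direction. One path count then shows that a process which has lived for a while visits a given site in a given time window (Section~\ref{Sgrowth}). This replaces all the percolation estimates.
\item We apply this estimate to an ancestor of the first particle that reaches $x$. This shows at once that $t$ is almost Lipschitz and that $x$ keeps being revisited after time $t(x)$. It follows that $t$ itself is almost subadditive (Section~\ref{Ssub}), and a second moment computation along powers of two concludes (Section~\ref{Sshape}).
\end{itemize}

Several ideas are borrowed. Occupied cubes, the use of positive correlations to reach both the top and the sides of a box, and steering by reflections come from~\cite{BG90}; see also~\cite{Lig99}. Our trials in successive shells are in the spirit of Grimmett and Marstrand~\cite{GrM90}. The path count is the Lipschitz percolation argument of Dirr, Dondl, Grimmett, Holroyd and Scheutzow~\cite{DDGHS}; Gracar and Stauffer~\cite{GS19} used Lipschitz surfaces to prove positive speed in another infection model. Almost subadditivity was already the approach of Durrett and Griffeath~\cite{DG82} to the classical shape theorem. The restart in Section~\ref{Ssub} is the one that defines $\sigma$ in~\cite{GM12}, and Lemma~\ref{regular} is a crude substitute for the boxes of bad growth points used there, but we need neither subadditivity nor a limit theorem for $\sigma$. The second moment computation is Kesten's~\cite{Kes73,Ham74}.

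Apart from textbook probability, the only result we use without proof is the Harris--FKG inequality. Our auxiliary bounds are stretched exponential, whereas the growth estimates of~\cite{Des14} are exponential. This has no effect on the shape theorem.

\section{Model and results}\label{Smodel}

\subsection{Evolution}
Fix $d\ge1$, $\gamma>0$ and birth parameters $0=\lambda_0\le\lambda_1\le\lambda_2\le\cdots$ with a finite limit $\lambda_\infty$. A \emph{configuration} is a map $f:\Z^d\to\N=\{0,1,\dots\}$ with finite support. The site $x$ is dead if $f(x)=0$, and otherwise alive with age $f(x)$. A living site dies at rate $1$, and its age increases by one at rate $\gamma$. A site of age $i$ gives birth at rate $\lambda_i$ onto each dead nearest neighbor, which receives age $1$. The classical contact process corresponds to $\lambda_i=\lambda$ for $i\ge1$. Krone's process, with equal death rates for both stages, corresponds to $\lambda_1=0$ and $\lambda_i=\lambda$ for $i\ge2$.

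Distances are measured in the supremum norm $\|\cdot\|$, with $\dist(x,\emptyset)=\infty$. We set $Q_r=\{x\in\Z^d:\|x\|\le r\}$, and $\delta_x$ is the indicator of $x$. The letters $C,c$ denote positive constants that depend on the parameters of the model and may change from line to line.

\subsection{Graphical construction}
Following~\cite{Har78,Des14}, we attach to each site $x$ independent Poisson processes of \emph{marks}, which act on the current configuration $f$:
\begin{itemize}
\item deaths, at rate $1$, set $f(x)$ to $0$;
\item maturations, at rate $\gamma$, add $1$ to $f(x)$ if $f(x)\ge1$;
\item arrows from $x$ to each neighbor $y$, at rate $\lambda_\infty$, carry independent labels uniform on $(0,\lambda_\infty)$, and replace $f(y)$ by $\max(f(y),1)$ if the label is at most $\lambda_{f(x)}$.
\end{itemize}
An arrow counts as a mark of the site it leaves. We write $\xi^f_t$ for the right-continuous process started from $f$, $A^f_t$ for its set of living sites, and $H^f_t=\bigcup_{s\le t}A^f_s$. There is no explosion, by the proof of Lemma~\ref{basic}(a) below. Let $(\F_t)$ be the filtration of the marks. The marks after a stopping time are independent of the past and have the original law; we call this the Markov property.

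Since $(\lambda_i)$ is nondecreasing, the action of each mark commutes with pointwise maxima. The process is therefore \emph{additive}, $\xi_t^{f\vee g}=\xi^f_t\vee\xi^g_t$, and in particular nondecreasing in $f$. If $f$ is supported in $V$, the process \emph{restricted to $V$} is obtained by ignoring the arrows that leave $V$. It depends only on the marks of $V$ and is nondecreasing in $V$.

Adding arrows or maturations, or deleting deaths, can only increase these processes. An event preserved by these operations is called \emph{increasing}. The Harris--FKG inequality for Poisson processes \cite[Theorem~20.4]{LP17} states that $\P(E\cap E')\ge\P(E)\P(E')$ if $E$ and $E'$ are both increasing or both decreasing. Applied to complements, it shows that increasing events $E_1,\dots,E_m$ of equal probability satisfy
\begin{equation}\label{root}
\P(E_1^c)\le\P\big((E_1\cup\dots\cup E_m)^c\big)^{1/m}.
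\end{equation}

\subsection{Survival}
Let $\tau^f=\inf\{t:A^f_t=\emptyset\}$. We omit the superscript when $f=\delta_0$, and we define the hitting time $t(x)=\inf\{t:x\in A_t\}$. Throughout the article we assume that the process is \emph{supercritical}, that is
\[\rho=\P(\tau=\infty)>0,\]
and we write $\Pb=\P(\,\cdot\mid\tau=\infty)$, with expectation $\Eb$. We will use three elementary bounds.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] There is $M\ge1$ such that $\P(H_t^{a\delta_0}\not\subset Q_{Mt})\le e^{-t}$ for every age $a\ge1$ and every $t\ge0$.
\item[(b)] For each $n$ there is $\alpha_n>0$ such that, for every $y\in Q_n$, the process started from $\delta_y$ and restricted to $Q_n$ fills $Q_n$ at time $1$ with probability at least $\alpha_n$.
\item[(c)] There is $\beta>0$ such that $\P(\tau^f\le1)\ge\beta^m$ whenever $f$ has at most $m$ living sites.
\end{enumerate}
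\end{lemma}

\begin{proof}
(a) Let $M=1+2de^2\lambda_\infty$. Leaving $Q_{Mt}$ requires a path of $r=\lfloor Mt\rfloor+1$ arrows from the origin, at increasing times in $[0,t]$. The expected number of such paths is $(2d\lambda_\infty t)^r/r!\le(2de\lambda_\infty t/r)^r\le e^{-r}$.

(b) Since $\rho>0$, some $\lambda_i$ is positive. Cut $[0,1]$ into $2|Q_n|$ intervals. It suffices that $Q_n$ has no death, that each of its sites has at least $i$ maturations in each odd interval, and that each of its oriented edges has an arrow with label at most $\lambda_i$ in each even interval.

(c) It suffices that each living site has a death and emits no arrow during $[0,1]$.
\end{proof}

\subsection{Organization of the paper}
Sections~\ref{Sblock} and~\ref{Sgrowth} lead to the growth estimate.

\begin{theorem}\label{growth}
There exist $\kappa,C,c>0$ such that for every age $a\ge1$, every $x\in\Z^d$, every $u>0$ and every $s\ge\kappa(\|x\|+u)$,
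\[\P\big(\tau^{a\delta_0}>u,\ x\notin A^{a\delta_0}_t\text{ for all }t\in[s,s+u]\big)\le Ce^{-c\sqrt u}.\]
\end{theorem}

In Section~\ref{Ssub}, we deduce that hitting times are almost subadditive.

\begin{theorem}\label{subadd}
There is $C>0$ with the following property. For all $x,y\in\Z^d$, there are random variables $t'$ and $R\ge0$ such that, under $\Pb$, $t'$ is independent of $t(x)$ and has the law of $t(y)$, and
\[t(x+y)\le t(x)+t'+R,\qquad \Eb[R^2]\le C(1+\|x\|+\|y\|)^{3/2}.\]
\end{theorem}

In Section~\ref{Sshape}, we obtain the main theorem of~\cite{Des14}.

\begin{theorem}[Deshayes]\label{shape}
If $\rho>0$, there is a norm $\mu$ on $\R^d$, with unit ball $B_\mu$, such that for every $\epsilon\in(0,1)$, $\Pb$-almost surely, the set $\tilde H_t=\{x\in\Z^d:t(x)\le t\}+[0,1]^d$ satisfies
\[(1-\epsilon)B_\mu\subset\frac{\tilde H_t}{t}\subset(1+\epsilon)B_\mu\qquad\text{for all large }t.\]
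\end{theorem}

\section{Construction of a block event}\label{Sblock}

Given $n$, we say that a configuration has a \emph{seed} at $y$ if all the sites of $y+Q_n$ are alive. When a seed has to be chosen among several, we take the first in lexicographic order. This section proves the following.

\begin{proposition}\label{block}
For every $\epsilon>0$, there are integers $n,L,T^*\ge1$ with the following property. Let $y\in\Z^d$ and $z\in\R^d$ satisfy $\|y-z\|\le3L$. Start the process from $\mathbf 1_{y+Q_n}$ and restrict it to the sites within distance $4L$ of $z$. With probability at least $1-\epsilon$, at time $T^*$ it has a seed within distance $L$ of $z$.
\end{proposition}

Let $\zeta$ be the process started from $\mathbf 1_{Q_n}$ and, for $r\ge n$, let $\zeta^r$ be its restriction to $Q_r$.

\medskip
\noindent\textbf{First step:} a large seed is likely to produce a seed at any given late time.

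\begin{lemma}\label{seed}
For every $\delta>0$, there is $n\ge1$ such that $\P(\zeta_t\text{ has no seed})\le\delta$ for all large $t$.
\end{lemma}

\begin{proof}
The event that $\tau^{\delta_x}=\infty$ for some $x$ is translation invariant and has positive probability. The marks of different sites are i.i.d., so it has probability one. By additivity, we can choose $n$ so that the extinction time $\tau'$ of $\zeta$ satisfies $\P(\tau'<\infty)\le\delta/3$. Choose $m$ with $(1-\alpha_n)^m\le\delta/3$, and let $N=m(2n+1)^d$. By Lemma~\ref{basic}(c),
\[\P(\zeta_t\text{ has between $1$ and $N$ living sites})\le\beta^{-N}\,\P(t<\tau'\le t+1),\]
which is at most $\delta/3$ for large $t$. If $\zeta_t$ has more than $N$ living sites, then $m$ of them are congruent modulo $2n+1$, and the translates of $Q_n$ centered at these sites are disjoint. By Lemma~\ref{basic}(b), the conditional probability that $\zeta_{t+1}$ has no seed is then at most $(1-\alpha_n)^m$.
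\end{proof}

\noindent\textbf{Second step:} in a box of the right size, a seed can either wait or move sideways.

\begin{lemma}\label{moves}
For every $\eta\in(0,1)$, there are integers $L>n\ge1$ and $T\ge1$ such that
\begin{align}
&\P\big(\zeta^L_t\text{ has a seed in }[0,L]^d\big)\ge1-\eta\quad\text{for every }t\in[T,2T],\label{wait}\\
&\P\big(\zeta^L_t\text{ has a seed in }[L/2,L]\times[0,L]^{d-1}\text{ for some }t\le3T\big)\ge1-\eta.\label{side}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta=\eta^{d2^d}/2$. By Lemma~\ref{seed}, fix $n$ such that, for $T$ large, $\P(\zeta_t\text{ has no seed})\le\delta^2$ for all $t\ge T$. Let $L$ be the smallest integer $r\ge n$ such that
\begin{equation}\label{defL}
\P(\zeta^r_t\text{ has no seed})\le\delta\quad\text{for every }t\in[T,2T].
\end{equation}
It exists, because the probability that $\zeta^r=\zeta$ on $[0,2T]$ tends to $1$ as $r\to\infty$. Each $\zeta^r$ dies out almost surely by Lemma~\ref{basic}(c), so $L\to\infty$ as $T\to\infty$. We take $T$ large; in particular $L>n$. Inequality~\eqref{root}, applied to the $2^d$ orthants, turns~\eqref{defL} into~\eqref{wait}.

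For $r>n$, let $S_r$ be the first time at which $\zeta$ has a living site of norm $r$, and let $Y_r$ be this site. By the minimality of $L$, there is $t\in[T,2T]$ with $\P(\zeta^{L-1}_t\text{ has no seed})>\delta$. On $\{S_L>2T\}$ we have $\zeta_t=\zeta_t^{L-1}$. The Harris--FKG inequality thus gives
\[\delta\,\P(S_L>2T)\le\P(\zeta^{L-1}_t\text{ has no seed},\ S_L>2T)\le\P(\zeta_t\text{ has no seed})\le\delta^2,\]
so that $\P(S_L>2T)\le\delta$.

We now show that the process is likely to create a seed on its way to distance $L$. Choose $m$ with $(1-\alpha_n)^m\le\delta$. As $L$ is large, there are $m$ disjoint shells $Q_{r+2n}\setminus Q_{r-1}$ with $n<L/2\le r\le L-2n$. Consider one of them. The pair $(S_r,Y_r)$ is determined by the marks of $Q_{r-1}$. If $S_r\le2T$, choose a translate of $Q_n$ that contains $Y_r$ and lies in the shell. Say that the shell \emph{succeeds} if the process started from $\delta_{Y_r}$ at time $S_r$ and restricted to this cube fills it at time $S_r+1$. This event depends only on the marks of $Q_{r+2n}$. Given the marks of $Q_{r-1}$, it has probability at least $\alpha_n$ on $\{S_r\le2T\}$. Revealing the shells from the inside out, we get
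\[\P(S_L\le2T\text{ and no shell succeeds})\le(1-\alpha_n)^m\le\delta.\]
Since $\zeta^L=\zeta$ on $[0,S_r]$, a successful shell provides a seed of $\zeta^L$. Hence, with probability at least $1-2\delta$, $\zeta^L$ has a seed of norm at least $L/2$ at some time $t\le2T+1\le3T$. Such a seed lies in one of the $d2^d$ images of $[L/2,L]\times[0,L]^{d-1}$ under the symmetries of the cube, so~\eqref{root} gives~\eqref{side}.
\end{proof}

\noindent\textbf{Third step:} we steer the seed towards its target.

\begin{proof}[Proof of Proposition~\ref{block}]
We may assume $\epsilon<1$. Apply Lemma~\ref{moves} with $\eta=\epsilon/(17d)$ and set $T^*=13dT$. From a seed $w$ present at a stopping time, we make a \emph{move} by running the process from $\mathbf 1_{w+Q_n}$, restricted to $w+Q_L$. A waiting move uses~\eqref{wait} and lasts for a chosen time in $[T,2T]$. A side move uses~\eqref{side}, with a chosen coordinate in the role of the first, and ends as soon as a suitable seed appears. Given the past, each move fails with probability at most $\eta$.

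We always reflect the coordinates so that each $w_i$ moves in the direction of $z_i$. The new value of $|w_i-z_i|$ is then at most $\max(|w_i-z_i|,L)$. After a side move in coordinate $i$, it is at most $\max(|w_i-z_i|-L/2,L)$. In particular, starting from $y$, the seed stays within $3L$ of $z$ and only sites within $4L$ of $z$ are used.

Make four side moves in each coordinate. This brings the seed within $L$ of $z$ and takes time at most $12dT$. The time $v$ left until $T^*$ lies in $[T,13dT]$. Spend it in $\lfloor v/T\rfloor$ waiting moves of duration $v/\lfloor v/T\rfloor\in[T,2T]$. There are at most $17d$ moves, so they all succeed with probability at least $1-\epsilon$.
\end{proof}

\section{At least linear growth}\label{Sgrowth}

Fix $n,L,T^*$ given by Proposition~\ref{block} for $\epsilon=15^{-22}/3$. In this section only, we take $T^*$ as the unit of time. This multiplies all the rates by $T^*$, which changes only the constants in Lemma~\ref{basic} and Theorem~\ref{growth}.

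\subsection{Following a segment}
The next lemma provides a test of duration $\ell+1$. If the test is passed, the process is very likely to be near a given target at a given time, however distant.

\begin{lemma}\label{test}
There is $p>0$ with the following property. Let $f$ be a configuration with $f(y)\ge1$, let $x\in\Z^d$, and let $\ell\ge1$ and $k\ge\|x-y\|+2$ be integers. There is an event $E\in\F_{\ell+1}$ such that
\begin{equation}\label{eqtest}
\P(E)\ge p\qquad\text{and}\qquad\P\big(\dist(x,A^f_k)>\ell L\ \big|\ E\big)\le3\cdot4^{-\ell}.
\end{equation}
\end{lemma}

\begin{proof}
With probability at least $\alpha_n$, there is a seed at $y$ at time $1$. By the Markov property, it is therefore enough to assume that $f$ has a seed at $y$ and that $k\ge\|x-y\|+1$, and to find $E\in\F_\ell$ satisfying~\eqref{eqtest} with $3/4$ in place of $p$.

\emph{Bad points.} For a time $i\in\N$ and a height $j\in\Z$, set
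\[z_{i,j}=y+\tfrac ik(x-y)+jLe_1,\qquad e_1=(1,0,\dots,0).\]
Call $(i,j)$ \emph{occupied} if $\xi^f_i$ has a seed within distance $L$ of $z_{i,j}$. In that case choose such a seed. It is within $3L$ of each of the three targets $z_{i+1,j'}$, $|j'-j|\le1$. Call $(i,j)$ \emph{bad} if the event of Proposition~\ref{block}, for this seed and the time interval $[i,i+1]$, fails for at least one of these targets. Points that are not occupied are not bad. Thus, if $(i,j)$ is occupied and not bad, the three points $(i+1,j')$ are occupied.

Whether $(i,j)$ is bad is $\F_{i+1}$-measurable. Given $\F_i$, this event has probability at most $3\epsilon$ and depends only on marks within distance $5L$ of $z_{i+1,j}$. For fixed $i$, these events are therefore conditionally independent when the heights are congruent modulo $11$. Keeping the largest congruence class and conditioning on successive times, we see that any $m$ distinct points are all bad with probability at most $(3\epsilon)^{m/11}=15^{-2m}$.

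\emph{Chains.} A \emph{chain} is a finite sequence of distinct points of $\N\times\N$ that starts at height $0$ and whose steps, if any, are of the following three kinds:
\[(i,j)\to(i,j+1)\ \text{ with $(i,j)$ bad},\qquad (i,j)\to(i+1,j-1),\qquad(i,j)\to(i-1,j-1).\]
A chain with $m$ steps goes up at least $m/2$ times, so it contains at least $m/2$ bad points. It is determined by its final time and the kinds of its steps. Hence, for all $i\in\N$ and $h\ge1$,
\begin{equation}\label{chains}
\P(\text{a chain with at least $h$ steps ends at time }i)\le\sum_{m\ge h}3^m15^{-m}\le4^{-h}.
\end{equation}
Let $F(i)\ge0$ be the largest $j$ such that some chain ends at $(i,j)$. It is almost surely finite by~\eqref{chains}. An allowed step from the end of a chain leads again to the end of a chain, which is either an extension or an initial segment of the first. Consequently $(i,F(i))$ is not bad, and $|F(i+1)-F(i)|\le1$. Since $(0,0)$ is occupied, induction shows that if $F(0)=0$, then $(i,F(i))$ is occupied for every $i$.

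\emph{The test.} Let $E$ be the event that no chain with $m$ steps, $1\le m<\ell$, ends at time $0$. Such chains visit only times smaller than $\ell$, so $E\in\F_\ell$, and $\P(E)\ge3/4$ by~\eqref{chains}. Suppose that $E$ occurs and that no chain with at least $\ell$ steps ends at time $0$ or at time $k$. Then $F(0)=0$ and $F(k)\le\ell-1$, so $\xi^f_k$ has a seed within $\ell L$ of $z_{k,0}=x$. By~\eqref{chains}, the conditional probability in~\eqref{eqtest} is at most $2\cdot4^{-\ell}/(3/4)\le3\cdot4^{-\ell}$.
\end{proof}

With $\ell=1$, the lemma gives $\P(\dist(x,A^f_k)\le L)\ge p/4$. Using one more unit of time to fill $x+Q_L$, we obtain, with $q=p\alpha_L/4$,
\begin{equation}\label{hit}
\P(x\in A^f_k)\ge q\qquad\text{for every integer }k\ge\dist(x,A_0^f)+3.
\end{equation}

\subsection{Repeated trials}
We repeat the test to come close to $x$, and then repeat~\eqref{hit} to hit $x$.

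\begin{proof}[Proof of Theorem~\ref{growth}]
We omit the superscript $a\delta_0$ and take $\kappa=M+2$. We may assume $u\ge L+4$. Let $\ell\ge1$ be the largest integer with $\ell(\ell L+3)+1\le u$; it is of order $\sqrt u$. We first show that, for every integer $k\ge s$,
\begin{equation}\label{near}
\P\big(\tau>u,\ \dist(x,A_k)>\ell L\big)\le e^{-u}+(1-p)^\ell+3\ell\,4^{-\ell}.
\end{equation}
Consider the times $i(\ell+1)$, $0\le i<\ell$, which are all smaller than $u$. At each of them, if some $y\in Q_{Mu}$ is alive, run the test of Lemma~\ref{test} from the current configuration, with target $x$ at time $k$. This is allowed, since the remaining time is at least $k-u\ge\|x\|+Mu+2$. Each test is over when the next begins, so the probability that all $\ell$ tests are run and fail is at most $(1-p)^\ell$. The probability that a given test is passed while $\dist(x,A_k)>\ell L$ is at most $3\cdot4^{-\ell}$. Finally, all the tests are run if $\tau>u$ and $H_u\subset Q_{Mu}$. With Lemma~\ref{basic}(a), this proves~\eqref{near}.

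The times $k_i=\lceil s\rceil+i(\ell L+3)$, $0\le i\le\ell$, belong to $[s,s+u]$. By~\eqref{hit}, we have $\P(x\in A_{k_{i+1}}\mid\F_{k_i})\ge q$ on the event $\{\dist(x,A_{k_i})\le\ell L\}$. So the probability in the theorem is at most
\[(1-q)^\ell+\sum_{i<\ell}\P\big(\tau>u,\ \dist(x,A_{k_i})>\ell L\big),\]
which is at most $Ce^{-c\sqrt u}$ by~\eqref{near}.
\end{proof}

\begin{corollary}\label{conseq}
\begin{enumerate}
\item[(a)] $\P(u<\tau<\infty)\le Ce^{-c\sqrt u}$ for all $u>0$.
\item[(b)] $\Pb$-almost surely, every site is alive at arbitrarily large times.
\item[(c)] $\Eb[t(x)^4]\le C(1+\|x\|)^4$ for all $x\in\Z^d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Letting $s\to\infty$ in Theorem~\ref{growth} gives $\P(\tau>u,\ x\text{ is dead at all large times})\le Ce^{-c\sqrt u}$. This contains (a), and gives (b) as $u\to\infty$. Taking $s=\kappa(\|x\|+u)$ gives $\Pb(t(x)>\kappa\|x\|+(\kappa+1)u)\le Ce^{-c\sqrt u}$, hence (c).
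\end{proof}

\section{Almost subadditivity}\label{Ssub}

\subsection{After a hitting time}
The particle that first reaches $x$ may leave no descendants. However, its ancestor $u$ units of time earlier has had descendants for a time $u$, which is all that Theorem~\ref{growth} requires.

\begin{lemma}\label{regular}
There are a constant $D$ and events $G_N$, $N\ge1$, with $\Pb(G_N^c)\le CN^{-2}$, on which the following hold for all $x,y\in Q_N$:
\begin{enumerate}
\item[(a)] if $t(x)+\kappa\|x-y\|\le s\le4\kappa N$, then $y$ is alive at some time in $[s,s+D\sqrt N]$;
\item[(b)] $t(x)\le2\kappa N$ and $|t(x)-t(y)|\le\kappa\|x-y\|+D\sqrt N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N$ is large, taking $G_N=\emptyset$ otherwise. Let $u=\lceil\sqrt N\rceil$. For $k\in\N$ and $w\in A_k$, the \emph{family} of $(w,k)$ is the process started at time $k$ from $\xi_k(w)\delta_w$. Let $G_N$ be the event that $\tau=\infty$, that $H_{4\kappa N}\subset Q_{4M\kappa N}$, and that for every integer $k\le4\kappa N$ and every $w\in A_k$:
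\begin{enumerate}
\item[(i)] the family of $(w,k)$ stays within distance $2Mu$ of $w$ until time $k+2u$;
\item[(ii)] if this family is alive at time $k+u$, then it visits $y$ during $[m,m+u]$, for every $y\in Q_N$ and every integer $m$ with $k+\kappa(\|y-w\|+u)\le m\le5\kappa N$.
\end{enumerate}
The number of choices of $(k,w,y,m)$ with $w\in Q_{4M\kappa N}$ is polynomial in $N$. The bounds of Lemma~\ref{basic}(a) and Theorem~\ref{growth} are uniform in the initial age, so they apply to each family by the Markov property at time $k$. A union bound gives $\Pb(G_N^c)\le CN^Ce^{-c\sqrt u}$, which is $O(N^{-2})$.

Suppose that $G_N$ occurs, and let $x,y,s$ be as in (a). Set $k=\max(0,\lfloor t(x)\rfloor-u)$, so that $k\le t(x)\le k+2u$. By additivity, $x$ is alive at time $t(x)$ in the family of $(w,k)$ for some $w\in A_k$, and (i) gives $\|x-w\|\le2Mu$. This family is alive at time $k+u$: if $k>0$ then $t(x)\ge k+u$, and if $k=0$ it is the whole process. For large $N$, (ii) therefore applies to $m=\lceil s+\kappa(2M+1)u\rceil$. This proves (a) with $D=2\kappa(2M+1)+4$.

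Applying (a) to the pair $(0,x)$ and $s=\kappa\|x\|$ gives $t(x)\le\kappa N+D\sqrt N\le2\kappa N$. We can then take $s=t(x)+\kappa\|x-y\|$ in (a), and exchange $x$ and $y$, to complete (b).
\end{proof}

\subsection{Restarting from $x$}

\begin{proof}[Proof of Theorem~\ref{subadd}]
As in~\cite{GM12}, we try $x$ repeatedly until it starts a surviving process. Let $U_1=t(x)$. Let $V_i$ be the time at which the process started from $\delta_x$ at time $U_i$ dies out, and let $U_{i+1}=\inf\{t\ge V_i:x\in A_t\}$. Once one of these stopping times is infinite, so are the following ones. Let $K$ be the index such that $U_K<\infty=V_K$, if there is one.

By the Markov property, $\P(V_i<\infty)\le(1-\rho)^i$. With Corollary~\ref{conseq}(b), this shows that $K$ exists almost surely on $\{\tau=\infty\}$. Conversely, if $K$ exists then $\tau=\infty$, because $\xi$ dominates the process started from $\delta_x$ at time $U_K$. Let $t'$ be the time that this last process takes to reach $x+y$. Then
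\begin{equation}\label{exact}
t(x+y)\le U_K+t'.
\end{equation}
For Borel sets $I$ and $J$, the Markov property at the times $U_i$ gives
\[\P\big(\tau=\infty,\ t(x)\in I,\ t'\in J\big)=\sum_{i\ge1}\P\big(U_i<\infty,\ t(x)\in I\big)\;\rho\,\Pb\big(t(y)\in J\big).\]
By this product form, $t'$ is independent of $t(x)$ under $\Pb$ and has the law of $t(y)$.

It remains to bound $R=(t(x+y)-t(x)-t')^+$. Let $N=1+\|x\|+\|y\|$ and $m=\lfloor N^{1/4}\rfloor$. Since $R\le t(x+y)$, Corollary~\ref{conseq}(c) allows us to assume that $N$ is large. Let $G$ be the event that $G_N$ occurs, that $K\le m$, and that $V_i-U_i\le\sqrt N$ for all $i<K$. By Corollary~\ref{conseq}(a),
\[\Pb(G^c)\le\Pb(G_N^c)+\rho^{-1}(1-\rho)^m+\rho^{-1}m\,\P(\sqrt N<\tau<\infty)\le CN^{-2}.\]
On $G$, we have $U_i\le t(x)+(i-1)(D+1)\sqrt N$ for all $i\le K$. Indeed, if this holds for some $i<K$, then $t(x)\le V_i\le2\kappa N+(D+1)N^{3/4}\le4\kappa N$, and Lemma~\ref{regular}(a), for the pair $(x,x)$ and $s=V_i$, gives $U_{i+1}\le V_i+D\sqrt N$. By~\eqref{exact}, it follows that $R\le U_K-t(x)\le(D+1)N^{3/4}$ on $G$. The Cauchy--Schwarz inequality and Corollary~\ref{conseq}(c) finally give
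\[\Eb[R^2]\le(D+1)^2N^{3/2}+\Eb[t(x+y)^4]^{1/2}\,\Pb(G^c)^{1/2}\le CN^{3/2}.\qedhere\]
\end{proof}

\section{Asymptotic shape theorem}\label{Sshape}

\begin{proof}[Proof of Theorem~\ref{shape}]
We work under $\Pb$.

\textbf{Step 1: convergence along powers of two.} Fix $x\in\Z^d$; in this step, constants may depend on $x$. The variables $Z_k=2^{-k}t(2^kx)$ are bounded in $L^2$ by Corollary~\ref{conseq}(c). By Theorem~\ref{subadd},
\[0\le Z_{k+1}\le\tfrac12(Z_k+Z_k')+R_k,\qquad\Eb[R_k^2]^{1/2}\le C2^{-k/4},\]
where $Z'_k$ is an independent copy of $Z_k$. Taking first and second moments, we get
\[\Eb[Z_{k+1}]\le\Eb[Z_k]+C2^{-k/4},\qquad\Eb[Z_{k+1}^2]\le\Eb[Z_k^2]-\tfrac12\Var Z_k+C2^{-k/4}.\]
By the first inequality, $\Eb[Z_k]$ converges to a limit $\mu(x)$. Summing the second gives $\sum_k\Var Z_k<\infty$, so $Z_k-\Eb[Z_k]\to0$ almost surely. Hence, almost surely,
\begin{equation}\label{dyadic}
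2^{-k}t(2^kx)\longrightarrow\mu(x)\qquad\text{for every }x\in\Z^d.
\end{equation}

\textbf{Step 2: $\mu$ extends to a norm.} We have $\mu(2x)=2\mu(x)$ by definition, $\mu(-x)=\mu(x)$ by symmetry, and $\mu(x+y)\le\mu(x)+\mu(y)$ by Theorem~\ref{subadd}. Lemma~\ref{basic}(a) and Corollary~\ref{conseq}(c) give $\|x\|/(2M)\le\mu(x)\le C\|x\|$. The formula $\mu(2^{-k}x)=2^{-k}\mu(x)$ extends $\mu$ to a Lipschitz function on the dyadic points, and continuity extends it to $\R^d$, with the same properties. It is then continuous and midpoint convex, hence convex. So $r\mapsto\mu(rx)/r$ is nondecreasing on $(0,\infty)$. Being invariant under doubling, this function is constant, and $\mu$ is a norm.

\textbf{Step 3: uniform convergence.} By the Borel--Cantelli lemma, $G_N$ almost surely occurs for all large $N$. Fix $j\ge1$. For $z\in\Z^d$ of large norm, choose $k$ such that $N=2^{j+k}$ satisfies $N/2<\|z\|\le N$, and then $x\in Q_{2^j}$ with $\|z-2^kx\|\le2^k$. By Lemma~\ref{regular}(b) and the Lipschitz property of $\mu$,
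\[|t(z)-\mu(z)|\le|t(2^kx)-2^k\mu(x)|+C2^k+D\sqrt N,\]
where $C$ does not depend on $j$. Since $x$ ranges over a finite set, \eqref{dyadic} shows that the upper limit of $|t(z)-\mu(z)|/\|z\|$ as $\|z\|\to\infty$ is at most $C2^{1-j}$. As $j$ is arbitrary, $t(z)/\mu(z)\to1$ almost surely.

\textbf{Step 4: the inclusions.} Let $\eta\in(0,1)$. All hitting times are finite, so by Step~3 there is an almost surely finite $W$ such that
\[|t(z)-\mu(v)|\le\eta\,\mu(v)+W\qquad\text{for all }z\in\Z^d\text{ and }v\in z+[0,1]^d.\]
For $t>W$, this gives
\[\frac{t-W}{1+\eta}\,B_\mu\subset\tilde H_t\subset\frac{t+W}{1-\eta}\,B_\mu.\]
The theorem follows by taking $\eta=\epsilon/3$ and $t$ large.
\end{proof}

\begin{thebibliography}{DDGHS10}

\bibitem[BG90]{BG90} C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18 (1990), 1462--1482.

\bibitem[DDGHS10]{DDGHS} N.~Dirr, P.~W. Dondl, G.~R. Grimmett, A.~E. Holroyd and M.~Scheutzow. Lipschitz percolation. \emph{Electron. Commun. Probab.} 15 (2010), 14--21.

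\bibitem[Des14]{Des14} A.~Deshayes. The contact process with aging. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 11 (2014), 845--883. arXiv:1405.6153.

\bibitem[DG82]{DG82} R.~Durrett and D.~Griffeath. Contact processes in several dimensions. \emph{Z. Wahrsch. Verw. Gebiete} 59 (1982), 535--552.

\bibitem[DS]{DS} A.~Deshayes and P.~Siest. An asymptotic shape theorem for additive random linear growth models. arXiv:1505.05000.

\bibitem[GM12]{GM12} O.~Garet and R.~Marchand. Asymptotic shape for the contact process in random environment. \emph{Ann. Appl. Probab.} 22 (2012), 1362--1410.

\bibitem[GM14]{GM14} O.~Garet and R.~Marchand. Growth of a population of bacteria in a dynamical hostile environment. \emph{Adv. in Appl. Probab.} 46 (2014), 661--686.

\bibitem[GrM90]{GrM90} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990), 439--457.

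\bibitem[GS19]{GS19} P.~Gracar and A.~Stauffer. Multi-scale Lipschitz percolation of increasing events for Poisson random walks. \emph{Ann. Appl. Probab.} 29 (2019), 376--433.

\bibitem[Ham74]{Ham74} J.~M. Hammersley. Postulates for subadditive processes. \emph{Ann. Probab.} 2 (1974), 652--680.

\bibitem[Har74]{Har74} T.~E. Harris. Contact interactions on a lattice. \emph{Ann. Probab.} 2 (1974), 969--988.

\bibitem[Har78]{Har78} T.~E. Harris. Additive set-valued Markov processes and graphical methods. \emph{Ann. Probab.} 6 (1978), 355--378.

\bibitem[Kes73]{Kes73} H.~Kesten. Contribution to the discussion of J.~F.~C. Kingman, Subadditive ergodic theory. \emph{Ann. Probab.} 1 (1973), 903.

\bibitem[Kro99]{Kro99} S.~M. Krone. The two-stage contact process. \emph{Ann. Appl. Probab.} 9 (1999), 331--351.

\bibitem[Lig99]{Lig99} T.~M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

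\bibitem[LP17]{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[RS]{RS} M.~Reitmeier and M.~Seiler. Shape theorem for the contact process in a dynamical random environment. arXiv:2508.16330.

\end{thebibliography}

\end{document}
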